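\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Running assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\Tch}{\mathfrak T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{An isodiametric theorem for the Kendall distance,\\
and large-distance graphs on Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kendall distance between two permutations of $n$ items is the number of
pairs that they order differently. Buzaglo and Etzion conjectured that,
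whenever $2R<\binom n2$, no set of permutations of diameter at most $2R$ is
larger than a ball of radius $R$. We prove this conjecture, and we show that
balls are the only extremal sets when $n\ge 2R+3$. We obtain the same
inequality for the word metric of every irreducible Coxeter group of rank
greater than $2R$, and for all radii in a large class of infinite Coxeter
groups. The proofs combine a symmetrization with an isodiametric inequality on
discrete annuli.
\end{abstract}

\section{Prologue, earlier work and main results}

Our starting point is a theorem of Kleitman. It says that in the discrete cube,
as in Euclidean space, balls are largest among sets of their diameter.

\begin{theorem}[Kleitman \cite{Kleitman}]\label{t:kleitman}
Let $2R<m$. A subset of $\{0,1\}^m$ of Hamming diameter at most $2R$ has at
most $\sum_{i=0}^R\binom mi$ elements.
\end{theorem}

Analogues are known for the integer lattice \cite{KF} and for grids and even
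tori \cite{BL}. All these graphs are products. The cube is also the Cayley
graph of a Coxeter group, and this paper concerns the Cayley graphs of other
Coxeter groups, which usually have no product structure. The main example is
the symmetric group. Throughout, $R$ is a positive integer and $B(c,R)$ is the
closed ball with centre $c$ and radius $R$.

\subsection{Large-distance graphs on permutations}

Let $\Sym_n$ be the group of permutations of $\{1,\dots,n\}$, with identity
$e$. The \emph{Kendall distance} $d(u,v)$ is the number of pairs $a<b$ for
which $u(a)-u(b)$ and $v(a)-v(b)$ have opposite signs. Equivalently, it is the
graph distance in the permutohedron. All balls of radius $R$ have the same
size, namely the number of permutations with at most $R$ inversions.

Following Dole\v{z}al, Hladk\'y, Kol\'a\v{r}, Mitsis, Pelekis and Vlas\'ak
\cite{DHKMPV}, one may form the \emph{large-distance graph}, in which two
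points are adjacent if their distance exceeds $2R$. Its independent sets are
the sets of diameter at most $2R$, which coding theorists call
\emph{anticodes}. The following conjecture about its independence number dates
from 2013 and arose from the study of codes for flash memories.

\begin{conjecture}[Buzaglo and Etzion \cite{BE1}]\label{c:BE}
If $2R<\binom n2$, then $B(e,R)$ is a largest subset of $\Sym_n$ of diameter at
most $2R$.
\end{conjecture}

The restriction on $R$ is needed because $\Sym_n$ itself has diameter
$\binom n2$. The case $2R=\binom n2-1$ is easy. Buzaglo and Etzion
\cite{BE1,BE2} settled the case $R=1$, in which balls are the only extremal
sets for $n\ge5$ but not for $n=4$. We know of no other published case. The
question is repeated in \cite{BE2}, and anticodes for this distance appear more
recently in \cite{JR,AJMR}. Odd diameters are the subject of a separate
conjecture in \cite{BE1} and are not considered here. Our first result confirms
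Conjecture~\ref{c:BE}.

\begin{theorem}\label{t:kendall}
Let $2R<\binom n2$ and let $A\subset\Sym_n$ satisfy $\diam(A)\le2R$. Then
$|A|\le|B(e,R)|$.

Moreover, if $n\ge2R+3$, then equality holds only when $A$ is a ball of
radius~$R$.
\end{theorem}

It follows that the code--anticode bound of \cite{BE2} never improves on the
sphere-packing bound for codes of minimum distance $2R+1\le\binom n2$, and that
every code attaining it is perfect.

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system of finite rank $m=|S|\ge1$, with length
function $\ell$. The group $W$ may be infinite. We put $d(u,v)=\ell(uv^{-1})$,
so that right translations are isometries. For $W=\Sym_n$, generated by the
transpositions $s_k=(k,k+1)$, this is the Kendall distance. Let $\nu$ be the
largest size of a subset of $S$ that generates a finite subgroup.

\begin{theorem}\label{t:main}
Suppose that one of the following holds:
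\begin{enumerate}
\item[\rm(i)] $W=\Sym_n$ and $2R<\binom n2$;
\item[\rm(ii)] $(W,S)$ is irreducible and $2R<m$;
\item[\rm(iii)] $m\ge\min\{4R,3\nu\}$.
\end{enumerate}
Then every $A\subset W$ with $\diam(A)\le2R$ satisfies $|A|\le|B(e,R)|$.

Moreover, if in addition $m\ge2R+2$, then equality holds only when $A$ is a
ball of radius~$R$.
\end{theorem}

Since $\Sym_n$ has rank $n-1$, Theorem~\ref{t:kendall} is case (i). The bound
on $R$ in (ii) is the same as in Theorem~\ref{t:kleitman}. If $m\ge3\nu$, then
(iii) holds for every radius. This applies to the reflection group of any
compact Coxeter polytope in $k$-dimensional hyperbolic space with at least $3k$
facets, such as a right-angled hexagon or dodecahedron.

Our use of symmetrization is suggested by \cite{DHKMPV}. There, an extremal problem for
large-distance graphs in the plane is reduced to an isodiametric inequality in
an annulus, and this inequality is proved by symmetrizing a set without
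changing its measure or increasing its diameter. In our setting the concentric
circles are analogous to the spheres $L_i=\{w\in W:\ell(w)=i\}$, and the symmetrization
produces sets of the following kind. Recall that a \emph{reflection} is a
conjugate of an element of $S$.

\begin{definition}[Ideals]
A set $A\subset W$ is an \emph{ideal} if $wr\in A$ whenever $w\in A$ and $r$ is
a reflection with $\ell(wr)<\ell(w)$. In other words, $A$ is downward closed in
the Bruhat order.
\end{definition}

The heart of the paper is a comparison of the two boundary spheres of the
annulus $\{w:i\le\ell(w)\le2R+1-i\}$.

\begin{theorem}[Isodiametric inequality on discrete annuli]\label{t:annulus}
Suppose that one of {\rm(i)--(iii)} holds, and let $A\subset W$ be an ideal
with $\diam(A)\le2R$. Let $1\le i\le R$ and $j=2R+1-i$. Then
\begin{equation}\label{e:annulus}
|A\cap L_j|\le|L_i\setminus A|.
\end{equation}
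Moreover, the inequality is strict if $m\ge2R+2$ and $A\cap L_j\ne\emptyset$.
\end{theorem}

For the cube, \eqref{e:annulus} is due to Katona \cite{Katona}, and deducing
Theorem~\ref{t:kleitman} from it by compression is a standard argument. The
usual proofs of Katona's inequality use the permutations of the coordinates,
which have no counterpart here. In case (i) we use instead the operators on
Schubert polynomials that came out of the work of Stanley \cite{Stanley}, Gaetz
and Gao \cite{GG1,GG2}, and Hamaker, Pechenik, Speyer and Weigandt \cite{HPSW}
on the Sperner property of the weak order. In cases (ii) and (iii) we use a
matching lemma for ideals.

\subsection{Organisation of the paper}

Section~\ref{s:main} introduces the symmetrization and derives
Theorem~\ref{t:main} from Theorem~\ref{t:annulus}. The latter is proved in
Section~\ref{s:sym} in case (i), and in Section~\ref{s:cox} in the other two
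cases. These two sections are independent of each other.
Section~\ref{s:remarks} contains some remarks and open problems.

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We write $\supp(w)$ for the set of generators occurring in a reduced word for
$w$, and $W_J$ for the subgroup generated by $J\subset S$. A generator $s$ is a
\emph{left descent} of $w$ if $\ell(sw)<\ell(w)$, and a \emph{right descent} if
$\ell(ws)<\ell(w)$. We use the following standard facts (see
\cite[Chapters 1--4]{BB}).
\begin{enumerate}
\item[(C1)] We have $u\le w$ in the Bruhat order if and only if $u$ is the
product of a subword of a fixed reduced word for $w$. In that case
$\supp(u)\subset\supp(w)$.
\item[(C2)] For $J\subset S$, every element is uniquely of the form $zu$, where
$u\in W_J$ and $z$ has no right descent in $J$, and then
$\ell(zu)=\ell(z)+\ell(u)$. In particular, lengths add when elements with
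disjoint supports are multiplied.
\item[(C3)] The left descents of $w$ lie in $\supp(w)$ and generate a finite
group. So there are at most $\min\{\ell(w),\nu\}$ of them.
\item[(C4)] If $r$ is a reflection with positive root $\alpha_r$, then
$\ell(w)<\ell(wr)$ if and only if $w\alpha_r$ is positive. The only positive
root that $s\in S$ makes negative is $\alpha_s$.
\end{enumerate}

The circular symmetrization used in \cite{DHKMPV} is replaced by its two-point
version. This operation is used for the isodiametric problem in spaces of
constant curvature in \cite{BS}, and it appears for graphs, under the name of
stabilization, in \cite{Harper}.

\begin{definition}[Two-point symmetrization]
For a reflection $r$, let $H_r=\{w:\ell(w)<\ell(wr)\}$. For $A\subset W$, put
\[
A^r=(A\cap Ar)\cup\bigl((A\cup Ar)\cap H_r\bigr).
\]
\end{definition}

Thus $A$ and $A^r$ have equally many points in each pair $\{w,wr\}$. If $A$ has
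just one, then $A^r$ contains the shorter element of the pair.

\begin{lemma}\label{l:polar}
We have $\diam(A^r)\le\diam(A)$.
\end{lemma}

\begin{proof}
We first show that $d(u,v)\le d(u,vr)$ for $u,v\in H_r$. A shortest path from
$u$ to $vr$ contains an edge from some $w\in H_r$ to some $sw\notin H_r$, with
$s\in S$. By (C4) we have $w\alpha_r=\alpha_s$, so $sw=wr$. Delete this edge
and multiply the rest of the path by $r$ on the right. The result is a shorter
walk from $u$ to $v$.

Now let $u,v\in A^r$. If both lie in $A$, or both lie in $Ar$, then
$d(u,v)\le\diam(A)$. Otherwise we may assume that $u\in A\setminus Ar$ and
$v\in Ar\setminus A$. Then $u,v\in H_r$ and $vr\in A$, so
$d(u,v)\le d(u,vr)\le\diam(A)$.
\end{proof}

For the case of equality we need to undo a symmetrization.

\begin{lemma}\label{l:undo}
Let $m\ge2R+2$. If $\diam(A)\le2R$ and $A^r$ is a ball of radius $R$, then so
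is $A$.
\end{lemma}

\begin{proof}
Let $A^r=B(c,R)$, and put $A'=Ac^{-1}$, $B=B(e,R)$ and $t=crc^{-1}$. The sets
$A'$ and $B$ have equally many points in each pair $\{w,wt\}$. Let
$C=\{x\in B:xt\notin B\}$. It suffices to prove that $C$ is contained in $A'$
or disjoint from it, because then $A'=B$ or $A'=Bt=B(t,R)$.

Call $x,y\in B$ \emph{linked} if $\ell(xty^{-1})>2R$. This length equals both
$d(x,yt)$ and $d(xt,y)$. Since $\diam(B)\le2R$, linked elements belong to $C$.
Since $\diam(A')\le2R$, and $A'$ contains exactly one of $x,xt$ and exactly one
of $y,yt$, linked elements satisfy $x\in A'$ if and only if $y\in A'$. So it is
enough to show that any two elements of $C$ are joined by a chain of links.

Put $T=S\setminus\supp(t)$ and $M=2R+1-\ell(t)$, so that $|T|\ge M+1$. By (C2),
a product of $k\ge0$ distinct elements of $T$ lies in $C$ if and only if
$M-R\le k\le R$. We call these elements of $C$ \emph{plain}.

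Let $x\in C$. Then $x<xt$, so $\supp(x)\subset\supp(xt)$ by (C1), and hence
also $\supp(t)\subset\supp(xt)$. Let $y$ be a product of
$\max\{0,2R+1-\ell(xt)\}$ distinct elements of $S\setminus\supp(xt)$. There are
enough such generators, and $\ell(y)\le R$ because $\ell(xt)>R$. By (C2), $x$
is linked to $y$, and so $y$ is plain.

Next, let $x,x'$ be plain, with supports $Z,Z'$. Put $k=\min\{|Z|,|Z'|\}$ and
suppose that $|Z\cup Z'|\le k+1$. As $|T|\ge M+1$, there is a product $y$ of
$\max\{0,M-k\}\le R$ distinct elements of $T\setminus(Z\cup Z')$. By (C2), both
$x$ and $x'$ are linked to $y$. Any two subsets of $T$ with sizes in $[M-R,R]$
are joined by a sequence of such subsets in which each step adds, removes or
exchanges one element. Hence all plain elements are joined by chains of links.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, assuming Theorem~\ref{t:annulus}]
Let $A$ be non-empty with $\diam(A)\le2R$. Then $A$ is finite. A symmetrization
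that changes a set decreases the sum of the lengths of its elements. So
finitely many symmetrizations turn $A$ into a set $A^*$ that is fixed by all of
them, that is, into an ideal. We have $|A^*|=|A|$, and $\diam(A^*)\le2R$ by
Lemma~\ref{l:polar}. Since $e\in A^*$, no element of $A^*$ is longer than $2R$.
Theorem~\ref{t:annulus} now gives
\[
|A|=1+\sum_{i=1}^R\bigl(|A^*\cap L_i|+|A^*\cap L_{2R+1-i}|\bigr)
\le1+\sum_{i=1}^R|L_i|=|B(e,R)|.
\]
Suppose that equality holds and that $m\ge2R+2$. By the ``moreover'' part of
Theorem~\ref{t:annulus}, no element of $A^*$ is longer than $R$, so
$A^*=B(e,R)$. Applying Lemma~\ref{l:undo} to the symmetrizations in reverse
order, we conclude that $A$ is a ball of radius $R$.
\end{proof}

\section{Proof of Theorem~\ref{t:annulus} for symmetric groups}\label{s:sym}

The following is in force in this section and the next.

\begin{assumption}\label{a:run}
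The set $A$ is an ideal with $\diam(A)\le2R$, and $1\le i\le R$, $j=2R+1-i$.
\end{assumption}

Let $W=\Sym_n$ and $N=\binom n2>2R$. Let $w_0$ be the permutation
$k\mapsto n+1-k$. The map $w\mapsto w_0w$ reverses the Bruhat order. It also
reverses the relative order of every pair, so
\begin{equation}\label{e:antipode}
d(u,v)+d(u,w_0v)=N.
\end{equation}
We shall prove \eqref{e:annulus} by constructing an injective linear map
between spaces of polynomials.

Put $\delta=(n-1,n-2,\dots,0)$. Let $V_n$ be the real span of the monomials
$x^a=x_1^{a_1}\cdots x_n^{a_n}$ with $0\le a_k\le n-k$ for all $k$. Let
$\partial_kf=(f-s_kf)/(x_k-x_{k+1})$, where $s_k$ exchanges $x_k$ and
$x_{k+1}$. The \emph{Schubert polynomials} are determined by
\[
\Sch_{w_0}=x^\delta,\qquad
\Sch_{ws_k}=\partial_k\Sch_w\quad\text{if }w(k)>w(k+1).
\]
They form a basis of $V_n$, and $\Sch_w$ is homogeneous of degree $\ell(w)$
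(see \cite{Macdonald}). We say that $w$ \emph{occurs} in $f\in V_n$ if the
coefficient of $\Sch_w$ in $f$ is non-zero. Define linear operators on $V_n$ by
\[
\nabla=\sum_{k=1}^n\frac{\partial}{\partial x_k},\qquad
\iota(x^a)=x^{\delta-a},\qquad
\Delta=\iota\nabla\iota .
\]
Explicitly, $\Delta x^a=\sum_k(n-k-a_k)\,x_kx^a$. We quote two results.

\begin{fact}[Hamaker, Pechenik, Speyer and Weigandt \cite{HPSW}]\label{f:nabla}
We have $\nabla\Sch_w=\sum k\,\Sch_{s_kw}$, where the sum is over those $k$ for
which $\ell(s_kw)<\ell(w)$.
\end{fact}

\begin{fact}[Gaetz and Gao \cite{GG2}]\label{f:delta}
Every permutation that occurs in $\Delta\Sch_w$ covers $w$ in the Bruhat order.
\end{fact}

In \cite{GG2} the monomial $x^a$ is written as $x^ay^{\delta-a}$, and $\Delta$
as $\sum_kx_k\,\partial/\partial y_k$. The coefficients are computed there too,
but we do not need them.

Our first goal is to relate $\iota$ to the map $w\mapsto w_0w$. Put
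$\Tch_w=\iota\Sch_{w_0w}$. These polynomials form a second basis of $V_n$, and
we show that the two bases obey the same recursion. Triangularity properties of
this kind are familiar in Schubert calculus (compare \cite{Watanabe}), and we
prove what we need. For $w\in\Sym_n$, let $w'\in\Sym_{n-1}$ be obtained from
the list $w(1),\dots,w(n)$ by deleting the entry $1$ and lowering the others by
one. Let $w''$ be obtained by deleting the entry $n$. We write $\hat x_p$ for
the list $x_1,\dots,x_n$ with $x_p$ omitted.

\begin{lemma}\label{l:recursion}
Let $n\ge2$ and $w(p)=1$. Then $\Sch_w$ and $\Tch_w$ are divisible by
$x_1\cdots x_{p-1}$, and
\[
\Sch_w|_{x_p=0}=x_1\cdots x_{p-1}\,\Sch_{w'}(\hat x_p),\qquad
\Tch_w|_{x_p=0}=x_1\cdots x_{p-1}\,\Tch_{w'}(\hat x_p),
\]
where $\Tch_{w'}$ is formed in $V_{n-1}$.
\end{lemma}

\begin{proof}
For $\Sch_w$ we use downward induction on $p$. If $p=n$, then $\Sch_w$ is
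obtained from $x^\delta$ by operators among $\partial_1,\dots,\partial_{n-2}$.
These commute with multiplication by $x_1\cdots x_{n-1}$, so
$\Sch_w=x_1\cdots x_{n-1}\Sch_{w'}$. If $p<n$, put $v=ws_p$. Then $v(p+1)=1$,
$v'=w'$ and $\Sch_w=\partial_p\Sch_v$. By induction $x_1\cdots x_p$ divides
$\Sch_v$. Hence $x_1\cdots x_{p-1}$ divides $\Sch_w$, and
\[
\Sch_w|_{x_p=0}=\frac{(s_p\Sch_v)|_{x_p=0}}{x_{p+1}}
=x_1\cdots x_{p-1}\,\Sch_{w'}(\hat x_p).
\]

For $\Tch_w$ we first prove the following statement by induction on $p$.
\begin{itemize}
\item[$(*)$] If $u(p)=n$, then $\Sch_u$ has degree less than $n-k$ in $x_k$ for
every $k<p$, and the coefficient of $x_p^{n-p}$ in $\Sch_u$ is
$\Sch_{u''}(\hat x_p)$.
\end{itemize}
If $p=1$, then $\Sch_u$ is obtained from $x^\delta$ by operators among
$\partial_2,\dots,\partial_{n-1}$, so $\Sch_u=x_1^{n-1}\Sch_{u''}(\hat x_1)$.
Suppose that $(*)$ holds for $p$, let $u(p+1)=n$, and put $v=us_p$. Then
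$v(p)=n$, $v''=u''$ and $\Sch_u=\partial_p\Sch_v$. The operator $\partial_p$
does not raise the degree in $x_k$ for $k<p$. If $a\le n-p$ and $b\le n-p-1$,
then $\partial_p(x_p^ax_{p+1}^b)$ has degree less than $n-p$ in $x_p$. Its
coefficient of $x_{p+1}^{n-p-1}$ is $x_p^b$ if $a=n-p$, and is zero otherwise.
This gives $(*)$ for $p+1$.

Apply $(*)$ to $u=w_0w$. Here $u''=\tilde w_0w'$, where $\tilde w_0$ is the
longest element of $\Sym_{n-1}$. Since
$\Tch_w=x^\delta\Sch_u(1/x_1,\dots,1/x_n)$, the first half of $(*)$ gives the
divisibility. The second half gives the formula, because
$\prod_{k\ne p}x_k^{n-k}$ is $x_1\cdots x_{p-1}$ times the monomial in
$\hat x_p$ with exponents $(n-2,\dots,1,0)$.
\end{proof}

\begin{lemma}\label{l:common}
For every non-zero $g\in V_n$ there is $w\in\Sym_n$ such that $w$ occurs in $g$
and $w_0w$ occurs in $\iota g$.
\end{lemma}

\begin{proof}
Write $g=\sum a_w\Sch_w=\sum b_w\Tch_w$. Then $\iota g=\sum b_w\Sch_{w_0w}$, so
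we need $w$ with $a_wb_w\ne0$. We use induction on $n$, the case $n=1$ being
trivial.

Let $p$ be the least value of $w^{-1}(1)$ among those $w$ with $a_w\ne0$. By
Lemma~\ref{l:recursion}, $g$ is divisible by $x_1\cdots x_{p-1}$, and
\[
g|_{x_p=0}=x_1\cdots x_{p-1}\sum_{w(p)=1}a_w\Sch_{w'}(\hat x_p).
\]
The sum is non-zero, since $w\mapsto w'$ is a bijection from $\{w:w(p)=1\}$ to
$\Sym_{n-1}$. Thus $p$ is the least index for which $x_p$ does not divide $g$.
The same argument for the basis $(\Tch_w)$ therefore produces the same $p$, and
we obtain
\[
\sum_{w(p)=1}a_w\Sch_{w'}=\sum_{w(p)=1}b_w\Tch_{w'}\ne0
\]
in $V_{n-1}$. The induction hypothesis finishes the proof.
\end{proof}

The next lemma is a general property of representations of $\mathfrak{sl}_2$.
In our case it can be checked directly.

\begin{lemma}\label{l:flow}
Let $I\subset V_n$ be a subspace with $\Delta I\subset I$, and let $f\in I$ be
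homogeneous and non-zero. Let $h$ be the largest integer for which
$g=\nabla^hf$ is non-zero. Then $\iota g\in I$.
\end{lemma}

\begin{proof}
Let $f$ have degree $p$, so that $g$ has degree $q=p-h$. The operator
$\exp(\tau\nabla)$ adds $\tau$ to every variable, and
$\exp(\tau\Delta)=\iota\exp(\tau\nabla)\iota$. Take $\tau>0$ and a point $x$
with positive coordinates, and put $z_k=1/(1+\tau x_k)$. Then
$x_kz_k=(1-z_k)/\tau$, and therefore
\begin{align*}
(\exp(\tau\Delta)f)(x)
&=z^{-\delta}f(x_1z_1,\dots,x_nz_n)
=\tau^{-p}z^{-\delta}f(1-z_1,\dots,1-z_n)\\
&=\tau^{-p}z^{-\delta}\sum_{l=0}^h\frac{(\nabla^lf)(-z)}{l!}.
\end{align*}
The $l$th summand is homogeneous of degree $p-l$ in $z$, and
$\tau z_k\to1/x_k$ as $\tau\to\infty$. Hence
\[
\lim_{\tau\to\infty}\tau^{p+q-N}(\exp(\tau\Delta)f)(x)
=\frac{(-1)^q}{h!}\,x^\delta g(1/x_1,\dots,1/x_n)
=\frac{(-1)^q}{h!}\,(\iota g)(x).
\]
Pointwise convergence on an open set implies convergence in the
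finite-dimensional space $V_n$. As $\exp(\tau\Delta)f\in I$ for all $\tau$, the
limit belongs to $I$.
\end{proof}

We now bring in the set $A$. Let $I$ be the span of the polynomials
$\Sch_{w_0v}$ with $v\in A$.

\begin{lemma}\label{l:injective}
If $f\in I$ is homogeneous and non-zero, then $\nabla^{N-2R}f\ne0$.
\end{lemma}

\begin{proof}
Since $A$ is an ideal, $w_0A$ is upward closed in the Bruhat order. So
$\Delta I\subset I$ by Fact~\ref{f:delta}. Take $h$ and $g=\nabla^hf$ as in
Lemma~\ref{l:flow}, and then take $w$ as in Lemma~\ref{l:common}. The
permutation $w_0w$ occurs in $\iota g\in I$, so $w\in A$. The permutation $w$
occurs in $\nabla^hf$, so Fact~\ref{f:nabla} gives $v\in A$ with
$d(w,w_0v)\le h$. By \eqref{e:antipode} we get $2R\ge d(w,v)\ge N-h$, that is,
$h\ge N-2R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:annulus} in case {\rm(i)}]
Let $U$ be the span of the polynomials $\Sch_{w_0v}$ with $v\in A\cap L_j$. It
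has dimension $|A\cap L_j|$ and consists of homogeneous polynomials of degree
$N-j$. Put $k=N-2R-1\ge0$. By Lemma~\ref{l:injective}, the map $\nabla^k$ is
injective on $U$.

Suppose that $u$ occurs in $\nabla^kf$ for some $f\in U$. Then
$\ell(u)=N-j-k=i$. By Fact~\ref{f:nabla} there is $v\in A$ with
$d(u,w_0v)\le k$. Hence $d(u,v)\ge2R+1$, and so $u\notin A$. Thus $\nabla^kU$
lies in the span of the polynomials $\Sch_u$ with $u\in L_i\setminus A$.
Comparing dimensions gives \eqref{e:annulus}.

Since $\Sym_n$ is irreducible, the ``moreover'' part is contained in case (ii),
which is proved in the next section.
\end{proof}

\section{Proof of Theorem~\ref{t:annulus} for groups of large rank}\label{s:cox}

We return to a general Coxeter system and keep Running
assumption~\ref{a:run}. Call $u,v\in W$ \emph{opposite} if
$d(u,v)=\ell(u)+\ell(v)$, that is, if some shortest path between them passes
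through $e$. Observe that
\begin{equation}\label{e:opposite}
\text{if $u\in L_i$ is opposite to some $v\in A\cap L_j$, then $u\notin A$.}
\end{equation}

In the cube, opposite means disjoint, and the next lemma is then a theorem of
Erd\H{o}s, Herzog and Sch\"onheim \cite{EHS}. Our proof uses divided
differences acting on functions on $W$, as in the work of Kostant and Kumar
\cite{KK}.

\begin{lemma}\label{l:matching}
Every finite ideal $F\subset W$ has a permutation $\pi$ such that $\pi(v)$ is
opposite to $v$ for all $v\in F$.
\end{lemma}

\begin{proof}
Fix a linear functional $y$ on the geometric representation of $W$ that is
positive on the simple roots. It vanishes on no root. For $s\in S$ and
$f\colon W\to\mathbb R$, put
\[
(D_sf)(w)=\frac{f(w)-f(ws)}{y(w\alpha_s)}.
\]
The function $D_sf$ takes the same value at $w$ and $ws$, so $D_s^2=0$.

These operators also satisfy the braid relations. Indeed, let $J=\{s,s'\}$
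generate a finite group. Then $D_s$ and $D_{s'}$ act on each coset $wW_J$
separately. Restrict the functionals $y\circ x$, for $x\in wW_J$, to the plane
spanned by $\alpha_s$ and $\alpha_{s'}$. They vanish on no root, so they form a
free orbit of the dihedral group $W_J$ in the dual plane. Every function on
this finite orbit is the restriction of a polynomial $P$, and $D_s$ corresponds
to the usual divided difference $(P-sP)/\alpha_s$, and likewise for $s'$. For
these the braid relations are classical \cite[Chapter~IV]{Hiller}.

Consequently, the product $D_u$ of the operators $D_s$ along a reduced word for
$u$ depends only on $u$, and the product along a non-reduced word is zero. Let
$\mathbf 1_e$ be the indicator function of $\{e\}$, and put
\[
Q(u,v)=(D_uD_{v^{-1}}\mathbf 1_e)(e)\qquad(u,v\in F).
\]
Then $Q(u,v)=0$ unless $u$ and $v$ are opposite.

Expanding along a reduced word and using (C1), we obtain
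\[
(D_uf)(e)=\sum_{w\le u}a(u,w)f(w)
\]
for certain coefficients $a(u,w)$. Here $a(u,u)\ne0$, since the only subword
with product $u$ is the whole word. For the same reason,
$b(w,v)=(D_{v^{-1}}\mathbf 1_e)(w)$ vanishes unless $w\le v$, and
$b(v,v)\ne0$. Put $a(u,w)=0$ when $w\not\le u$. Because $F$ is an ideal,
\[
Q(u,v)=\sum_{w\in F}a(u,w)\,b(w,v).
\]
So $Q$ is a product of two triangular matrices with non-zero diagonal entries,
and $\det Q\ne0$. Any non-zero term in the expansion of the determinant gives
the required permutation.
\end{proof}

If $F\subset A$ and $v\in F\cap L_j$, then
$\ell(\pi(v))+j=d(\pi(v),v)\le2R$, so
\begin{equation}\label{e:short}
\ell(\pi(v))<i.
\end{equation}
It remains to move $\pi(v)$ out to the sphere $L_i$, keeping it opposite to
$v$, without using any point too often.

\begin{proof}[Proof of Theorem~\ref{t:annulus} in case {\rm(ii)}]
Fix $s\in S$ and put $J=S\setminus\{s\}$. The Coxeter diagram is connected, so
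we can list $S$ as $t_1=s,t_2,\dots,t_m$ in such a way that each $t_k$ with
$k\ge2$ fails to commute with some earlier generator. Put
$z_l=t_l\cdots t_2t_1$ for $1\le l\le m$. All reduced words of a product of
distinct generators are related by commutations. Hence $s$ is the only right
descent of $z_l$.

By (C1), the set $F=A\cap W_J$ is an ideal. Let $\pi$ be given by
Lemma~\ref{l:matching}. For $v\in F\cap L_j$, define
\[
\varphi(v)=z_l\,\pi(v),\qquad\text{where }l=i-\ell(\pi(v)).
\]
We have $1\le l\le m$ by \eqref{e:short} and because $i\le R<m$. Both $\pi(v)$
and $\pi(v)v^{-1}$ lie in $W_J$. So (C2) shows that $\varphi(v)\in L_i$, that
$s\in\supp(\varphi(v))$, and that $\varphi(v)$ is opposite to $v$. By the
uniqueness in (C2), $\varphi(v)$ determines $\pi(v)$, and hence $v$. Together
with \eqref{e:opposite}, this gives
\[
|\{v\in A\cap L_j:s\notin\supp(v)\}|\le|\{u\in L_i\setminus A:s\in\supp(u)\}|.
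\]
Sum over $s\in S$. Each $v$ is counted at least $m-j$ times and each $u$ at
most $i$ times, so
\[
(m-j)\,|A\cap L_j|\le i\,|L_i\setminus A|.
\]
Since $m\ge2R+1=i+j$, we obtain \eqref{e:annulus}. If $m\ge2R+2$, then
$m-j>i$, and the ``moreover'' part follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:annulus} in case {\rm(iii)}]
Put $a=\min\{R,\nu\}\ge1$ and $b=\min\{2R,\nu\}$. The hypothesis gives
$m-b\ge2a$. Let $\pi$ be given by Lemma~\ref{l:matching} for $F=A$.

For each $v\in A\cap L_j$ we run a random walk that starts at $\pi(v)$ and
stops on reaching $L_i$. Suppose that its current position $u$ is opposite to
$v$ and that $\ell(u)<i$. Then $\ell(uv^{-1})\le2R$, so by (C3) at least
$m-b\ge2a$ generators are not left descents of $uv^{-1}$. Choose one of them,
$s$, uniformly at random, and move to $su$. Since
$\ell(suv^{-1})=\ell(u)+\ell(v)+1$, we have $\ell(su)=\ell(u)+1$, and $su$ is
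opposite to $v$. By \eqref{e:short} the walk takes at least one step, and by
\eqref{e:opposite} it ends in $L_i\setminus A$.

Fix $u\in L_i\setminus A$. By (C3), there are at most $a^l$ paths with $l$
steps that increase the length at every step and end at $u$. Since $\pi$ is
injective, each of them can be followed by at most one of our walks, and this
happens with probability at most $(2a)^{-l}$. So the expected number of walks
ending at $u$ is at most $\sum_{l=1}^i2^{-l}$. Summing over $u$, we get
\[
|A\cap L_j|\le(1-2^{-i})\,|L_i\setminus A|,
\]
which proves both assertions.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

\subsection{The remaining Coxeter groups}

Theorem~\ref{t:main} covers the full range of radii for symmetric groups and
for groups with $m\ge3\nu$. It does not do so for, say, the groups of signed
permutations or the affine Weyl groups.

\begin{problem}\label{p:all}
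Let $(W,S)$ be a Coxeter system of finite rank with $\diam(W)>2R$. Is $B(e,R)$
always a largest set of diameter at most $2R$?
\end{problem}

The answer is positive up to a factor of two. Indeed, if $A$ is an ideal of
diameter at most $2R$, then the permutation from Lemma~\ref{l:matching} maps
$A\setminus B(e,R)$ into $B(e,R-1)$. By symmetrization, it follows that
\[
|A|\le|B(e,R)|+|B(e,R-1)|
\]
for every set $A$ of diameter at most $2R$ in every Coxeter group of finite
rank. When $\diam(W)=2R$, equality holds for $A=W$.

\subsection{Radial weights}

Suppose that one of (i)--(iii) holds, and give each $w$ the weight
$\rho(\ell(w))$, where $\rho$ is non-negative and non-increasing.
Symmetrization does not decrease the weight of a set. By \eqref{e:annulus}, the
part of an ideal of diameter at most $2R$ that lies in $L_i\cup L_{2R+1-i}$
weighs at most as much as $L_i$. So $B(e,R)$ also has the largest weight among
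sets of diameter at most $2R$. In particular, in $\Sym_n$ it is optimal for
every Mallows distribution, where $\rho(k)$ is proportional to $q^k$ with
$0<q\le1$.

\subsection{The extremal sets}

For $R=1$, the condition $n\ge2R+3$ in Theorem~\ref{t:kendall} cannot be
relaxed: the set $\{e,s_1,s_3,s_1s_3\}\subset\Sym_4$ is extremal and is not a
ball. When $2R=\binom n2-1$, every set containing exactly one element of each
pair $\{w,w_0w\}$ is extremal. We have not determined the extremal sets in the
range between these cases.

\begin{problem}
For which $n$ and $R$ with $n-2\le2R<\binom n2$ are balls the only extremal
sets in Theorem~\ref{t:kendall}?
\end{problem}

\end{document}
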